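\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[textwidth=6in, textheight=9in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\emptyword}{\varepsilon}
\newcommand{\Nf}{\mathcal{N}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\nf}[1]{\mathsf{nf}(#1)}
\newcommand{\unbr}{\mathsf{unbr}}
\newcommand{\br}{\mathsf{br}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\long\def\Restate#1#2#3{\medskip\par\noindent
{\bf #1 \ref{#2}.} {\it #3}\par\medskip}

\begin{document}

\title{Finite convergent rewriting systems for 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

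\begin{abstract}
We prove that every finitely generated 3-manifold group has a finite
convergent rewriting system. This answers a question of Hermiller and
Shapiro, and strengthens the theorem of Brittenham, Hermiller and Susse
that fundamental groups of compact 3-manifolds with incompressible toral
boundary are autostackable. Recent work of Gray and Linton left open the
case of closed graph manifolds that do not virtually fiber. We treat these
by cutting a finite cover along tori into a single connected piece that
fibers over the circle.

We also show that the rewriting systems can be chosen so that the left side
of every rule has length two, which is the least possible, and that they
can be computed from a presentation of the group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Among the simplest ways to solve the word problem in a group is to give a
finite list of substitutions which, applied to a word anywhere and in any
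order, always lead to a normal form. Hermiller and
Shapiro~\cite[Section~5]{HS} asked whether, granting geometrization, this
can be done in the fundamental group of every closed 3-manifold. In this
paper we show that it can be done in every finitely generated 3-manifold
group.

Let $G$ be a group that is generated as a monoid by a finite set $A$. A
\emph{finite rewriting system} for $G$ consists of $A$ and a finite set $R$
of \emph{rules} $u \ra v$, where $u$ and $v$ are words over $A$ that are
equal in $G$. A \emph{rewriting} replaces a word $xuy$ by $xvy$, for a rule
$u \ra v$, and a word that admits no rewriting is \emph{irreducible}. The
system is \emph{convergent} (or \emph{complete}) if it satisfies:
\begin{itemize}
\item[]\emph{Termination.} Every sequence of rewritings is finite.
\item[]\emph{Normal forms.} No two distinct irreducible words are equal in
$G$.
\end{itemize}
We call the system \emph{2-local} if the left side of every rule has length
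two. In a 2-local convergent system, whether a word is a normal form is
decided by inspecting its pairs of adjacent letters. No nontrivial group
has a convergent system with only shorter left sides
(Remark~\ref{rmk:sharp}).

Several finite state solutions of the word problem have been studied for
3-manifold groups. Automatic structures exist for closed 3-manifolds
without \emph{Nil} or \emph{Sol} summands, but not for those two
geometries~\cite{wordprocessing}. Hermiller and Shapiro~\cite{HS}
constructed finite convergent rewriting systems for closed geometric
3-manifolds, subject in the hyperbolic case to virtual fibering (since
proved by Agol~\cite{AgolHaken}). They also did so for certain graph
manifolds, with restrictions on both the graph and the gluing maps.
Brittenham, Hermiller and Susse~\cite[Theorem~6.2]{BHS} proved that the
fundamental group of every compact 3-manifold with incompressible toral
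boundary is \emph{autostackable}. This amounts to a rewriting procedure in
which a finite state automaton reads the entire prefix preceding a subword
before deciding how that subword is to be replaced. A group with a finite
convergent rewriting system is autostackable~\cite[Corollary~5.4]{BHH}. The
converse is false, since a group with a finite convergent rewriting system
has type $FP_3$~\cite{Squier} and an autostackable group need
not~\cite{BHJ}.

The closest earlier work is that of Gray and Linton~\cite{GL}. They show
that for every compact 3-manifold $M$ the free product $\pi_1(M) * \Z$ has
a finite convergent rewriting system and $\pi_1(M)$ is autostackable. They
also show that, for orientable $M$, the group $\pi_1(M)$ itself has a
finite convergent rewriting system provided that no prime summand of $M$ is
a closed graph manifold that fails to virtually
fiber~\cite[Theorem~1.10]{GL}. Such graph manifolds exist~\cite{LueckeWu},
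and it is not known whether having a finite convergent rewriting system
passes to free factors, so the question of Hermiller and Shapiro was left
open for them.

The extra free factor in~\cite{GL} has a specific cause. Rewriting in a
graph of groups moves elements of an edge group across a letter that
represents the edge. In the fundamental group the edges of a spanning tree
are trivial, and retaining letters for them adds free generators. We avoid
this by replacing the JSJ decomposition with a splitting that has only one
vertex. The vertex group is then no longer a Seifert fibered group, but it
is free-by-cyclic, and this turns out to give enough control of the cosets
of the edge groups.

Section~\ref{sec:background} collects background on rewriting systems,
autostackability, HNN extensions, and 3-manifolds. In
Section~\ref{sec:hnn} we recall from~\cite{GL} what it means for a
rewriting system to be \emph{compatible} with a subgroup: finitely many
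further rules, applied only at the start of a word, reduce every word to a
unique representative of its coset. We then refine the one-vertex case of
the combination theorem of Gray and Linton so that it preserves 2-locality.

\Restate{Theorem}{thm:hnn}
{Let $G$ be a multiple HNN extension of a group $V$. If $V$ has a finite
convergent rewriting system that is compatible with every associated
subgroup, then $G$ has a finite convergent rewriting system. If the system
for $V$ is 2-local, then the system for $G$ can be chosen to be 2-local.}

In Section~\ref{sec:extn} we check that the standard constructions for free
products, extensions and finite index supergroups also preserve 2-locality.
Section~\ref{sec:fbc} supplies the compatible systems that we need.

\Restate{Theorem}{thm:fbc}
{Let $V=F \rtimes \Z$, where $F$ is a finitely generated free group. Then
$V$ has a 2-local finite convergent rewriting system that is compatible
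with every subgroup $H$ such that $H \not\le F$ and $H \cap F$ is finitely
generated.}

In Section~\ref{sec:3mfld} we turn to 3-manifolds. A closed nongeometric
graph manifold has a finite cover of \emph{product type}, in which each
Seifert fibered piece is the product of a circle with a surface of positive
genus. We leave all of the JSJ tori of this cover glued, and cut instead
along one nonseparating vertical torus inside each piece.

\Restate{Proposition}{prop:cut}
{Let $M$ be a graph manifold of product type. Then $M$ contains a nonempty
finite family of disjoint $\pi_1$-injective tori such that the manifold
obtained by cutting $M$ along them is connected and fibers over the
circle.}

These three results settle the case of closed graph manifolds. Together
with geometrization and virtual fibering they give our main theorem, in
which $M$ need not be compact or orientable and may have arbitrary
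boundary.

\Restate{Theorem}{thm:main}
{Let $M$ be a connected 3-manifold with finitely generated fundamental
group. Then $\pi_1(M)$ has a finite convergent rewriting system. Moreover,
the system can be chosen to be 2-local.}

It follows that these groups have autostackable structures in which the
automaton needs to remember only the last letter that it has read, and the
same conclusions hold for good compact 3-orbifolds
(Corollary~\ref{cor:virtual}). We finish by showing that the rewriting
system can be computed from any finite presentation of the group
(Corollary~\ref{cor:algorithm}).

\section{Background: Notation and known results}\label{sec:background}

For a finite set $A$ we write $A^*$ for the set of words over $A$, and
$A^+$ for the set of nonempty words. The empty word is $\emptyword$, and
$\ell(w)$ is the length of a word $w$. We write $u=_G v$ if $u$ and $v$
represent the same element of a group $G$. Generating sets are monoid
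generating sets, and are not assumed to be inverse-closed.

\subsection{Rewriting systems}\label{sub:rs}

$~$

\medskip

A general reference for this subsection is~\cite{BookOtto}. If $(A,R)$ is a
finite convergent rewriting system for $G$, then each word $w$ rewrites to
the unique irreducible word $\nf{w}$ that is equal to it in $G$. Hence $R$
is confluent and gives a monoid presentation of $G$, so the definition in
Section~\ref{sec:intro} agrees with the usual one. Termination implies that
no rule has empty left side, and so $\emptyword$ is the normal form of the
identity.

\begin{rmk}\label{rmk:sharp}
If every left side in a convergent system for $G$ has length one, then $G$
is trivial. Indeed, in that case a concatenation of irreducible words is
irreducible, and so $\nf{g}\nf{g^{-1}}=\emptyword$ for all $g \in G$.
\end{rmk}

We denote by $\LL$ the class of groups that have a 2-local finite
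convergent rewriting system.

Our termination proofs rest on the following standard facts. We call a
relation $\succ$ \emph{well-founded} if there is no infinite chain
$w \succ w' \succ w'' \succ \cdots$.

\begin{lem}\label{lem:term}
Let $A$ be a finite set.
\begin{enumerate}
\item Let $\succ_0,\dots,\succ_k$ be well-founded relations on $A^*$.
Consider moves on tuples $(w_0,\dots,w_k)$ of words that, for some $i$,
replace $w_i$ by a word $w_i'$ with $w_i \succ_i w_i'$, fix $w_j$ for all
$j>i$, and change the remaining entries arbitrarily. Every sequence of such
moves is finite. The same holds with $j<i$ in place of $j>i$.
\item Let $R$ be a terminating set of rules over $A$. Every sequence of
moves on a word, each of which is an $R$-rewriting or the deletion of the
first letter, is finite.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), only moves with $i=k$ change the last entry, so there are finitely
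many of them. After the last one, apply induction on $k$. The other version
is symmetric. In (2), retaining the deleted letters as a prefix turns the
$R$-rewritings in the sequence into a sequence of $R$-rewritings of the
original word. So there are finitely many of these, and after the last one
every move shortens the word.
\end{proof}

\subsection{Autostackability}\label{sub:autostack}

$~$

\medskip

We recall the definition from~\cite{BHH,BHS}. Let $A'$ be a finite
inverse-closed generating set of $G$, and let $\Nf$ be a prefix-closed set
of unique normal forms over $A'$. For $y \in \Nf$ and $a \in A'$, let
$e_{y,a}$ be the directed edge of the Cayley graph that starts at $y$ and
has label $a$. The edges $e_{y,a}$ such that $ya \in \Nf$ or $y$ ends with
$a^{-1}$ form a spanning tree, and we call them \emph{tree edges}. A
\emph{stacking function} is a map $\phi\colon \Nf \times A' \ra (A')^*$
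with the following properties.
\begin{description}
\item[(F1)] The words $\phi(y,a)$ have bounded length, and
$\phi(y,a)=_G a$.
\item[(F2)] If $e_{y,a}$ is a tree edge, then $\phi(y,a)=a$.
\item[(F3)] There is no infinite sequence of non-tree edges in which the
successor of each edge $e_{y,a}$ lies on the path from $y$ labeled by
$\phi(y,a)$.
\end{description}
The group is \emph{autostackable} if it has a stacking function whose graph
is a synchronously regular language. The next proposition is the 2-local
case of the construction behind~\cite[Corollary~5.4]{BHH}.

\begin{prop}\label{prop:autostack}
Every group in $\LL$ is autostackable, with a stacking function for which
$\phi(y,a)$ depends only on $a$ and the last letter (if any) of $y$.
\end{prop}

\begin{proof}
Let $(A,R)$ be a 2-local finite convergent system for $G$, and let $\Nf$ be
its set of irreducible words. Letters are irreducible, so we may regard $A$
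as a subset of $G \setminus \{1\}$. Let $A':=A \cup A^{-1}$, and fix one
rule for each left side. If $a \in A$ and $e_{y,a}$ is not a tree edge,
then $y$ ends with a letter $b$ such that $ba$ is the left side of one of
these rules $ba \ra v$. Define
$$
\phi(y,a):=
\begin{cases}
a & \text{ if } e_{y,a} \text{ is a tree edge,}\\
\nf{a} & \text{ if } e_{y,a} \text{ is not a tree edge and } a \notin A,\\
b^{-1}v & \text{ if } e_{y,a} \text{ is not a tree edge and } a \in A.
\end{cases}
$$
This depends only on $a$ and the last letter of $y$, and satisfies (F1) and
(F2). Since $\Nf$ is regular, so is the graph of $\phi$.

For $w \in A^*$ let $\delta(w)$ be the greatest length of a sequence of
rewritings starting at $w$; this is finite by K\"onig's lemma. In the third
case above, the edge from $y$ labeled $b^{-1}$ is a tree edge. So in a
sequence as in (F3), each edge $e_{y,a}$ after the first has $a \in A$.
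Write $y=y_0b$. The next edge is $e_{y',a'}$, where $v=v'a'v''$ and
$y'=\nf{y_0v'}$. Now $ya$ rewrites to $y'a'v''$ in at least one step, and
so $\delta(y'a') \le \delta(y'a'v'')<\delta(ya)$. This proves (F3).
\end{proof}

\subsection{HNN extensions}\label{sub:hnn}

$~$

\medskip

Let $V$ be a group, and let $E$ be a finite set with a fixed point free
involution $e \mapsto \overline e$. Suppose that for each $e \in E$ we have
a subgroup $H_e \le V$ and an isomorphism
$\theta_e\colon H_e \ra H_{\overline e}$, with
$\theta_{\overline e}=\theta_e^{-1}$. The group
$$
G=\langle V, E \mid e\overline e=1,~ eh=\theta_e(h)e
\text{ for all } e \in E \text{ and } h \in H_e \rangle
$$
is a \emph{multiple HNN extension} of $V$, with \emph{associated subgroups}
$H_e$. Equivalently, $G$ is the fundamental group of a finite graph of
groups with a single vertex. We use the normal form theorem for these
groups, and a splitting theorem of Bieri and Strebel.

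\begin{thm}\cite{Higgins,Serre}\label{thm:nf}
For each $e \in E$ let $\Tr_e$ be a set of representatives for the right
cosets $H_eg$ in $V$, with $1 \in \Tr_e$. Each element of $G$ has a unique
expression $g_0e_1g_1 \cdots e_kg_k$ in which $k \ge 0$, $g_0 \in V$,
$e_i \in E$ and $g_i \in \Tr_{e_i}$ for $1 \le i \le k$, and $g_i \neq 1$
whenever $e_{i+1}=\overline{e_i}$.
\end{thm}

\begin{thm}\cite[Theorem~A]{BieriStrebel}\label{thm:bs}
Let $G$ be a finitely presented group and let $\chi\colon G \ra \Z$ be an
epimorphism. Then $G$ is an HNN extension of a finitely generated subgroup
of $\ker\chi$, with finitely generated associated subgroups.
\end{thm}

\subsection{3-manifolds}\label{sub:3mfld}

$~$

\medskip

General references are~\cite{AFW,Hempel}. Manifolds are connected unless we
say otherwise. Scott's core theorem~\cite{ScottCore}, the prime
decomposition, and the loop theorem give the following.

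\begin{thm}\label{thm:reduce}
Let $M$ be an orientable 3-manifold with finitely generated fundamental
group. Then $\pi_1(M)$ is the free product of a finitely generated free
group and finitely many groups $\pi_1(M_i)$, where each $M_i$ is a compact,
orientable, irreducible 3-manifold whose boundary components (if any) are
$\pi_1$-injective surfaces of positive genus.
\end{thm}

A \emph{graph manifold} is a compact, orientable, irreducible 3-manifold
with empty or toral boundary, all of whose JSJ pieces are Seifert fibered.
We allow a single piece.

\begin{defn}\label{def:product}
A closed graph manifold has \emph{product type} if it is obtained from
products $\Sigma_1 \times S^1,\dots,\Sigma_n \times S^1$ by gluing their
boundary tori in pairs, where
\begin{enumerate}
\item each $\Sigma_i$ is a compact orientable surface of positive genus
with nonempty boundary, and
\item on each glued torus $T$, the $S^1$ factors coming from the two sides
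are linearly independent in $H_1(T;\Q)$.
\end{enumerate}
\end{defn}

The next theorem collects the results on finite covers that we need; it
relies on geometrization. Part (1) is due to Agol~\cite{AgolRFRS,AgolHaken}
and Wise~\cite{Wise} for hyperbolic manifolds, to Przytycki and
Wise~\cite{PW} for mixed manifolds, and to Wang and Yu~\cite{WangYu} for
graph manifolds with boundary; see also~\cite{AFW}. For part (2)
see~\cite{ScottGeom}. Part (3) is in~\cite[Lemma~2.1]{KapovichLeeb}.

\begin{thm}\label{thm:covers}
Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is
a (possibly empty) union of tori.
\begin{enumerate}
\item If $M$ is not a closed graph manifold, then a finite cover of $M$
fibers over the circle.
\item If $M$ is a closed geometric graph manifold, then a finite cover of
$M$ is either a circle bundle over a closed orientable surface or a torus
bundle over the circle.
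\item If $M$ is a closed nongeometric graph manifold, then a finite cover
of $M$ has product type.
\end{enumerate}
\end{thm}

We also use the standard fact that gluing irreducible 3-manifolds along
$\pi_1$-injective subsurfaces of their boundaries, other than spheres,
yields an irreducible manifold. Finally, we need the fibration theorem of
Stallings.

\begin{thm}\cite{Stallings}\label{thm:stallings}
Let $N$ be a compact, orientable, irreducible 3-manifold. If there is an
epimorphism $\pi_1(N) \ra \Z$ with finitely generated kernel $F$, then $N$
fibers over the circle, and the fiber is a compact surface with fundamental
group $F$.
\end{thm}

\section{Rewriting systems for HNN extensions}\label{sec:hnn}

In this section we prove Theorem~\ref{thm:hnn}. The following is a
reformulation of the notion of compatibility of Gray and
Linton~\cite[Section~2.3]{GL}; rewriting systems for cosets also appear in
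earlier work such as~\cite{HoltHurt}.

\begin{defn}\label{def:compatible}
A finite convergent rewriting system $(A,R)$ for a group $V$ is
\emph{compatible} with a subgroup $H$ if there is a finite set
$S \subset A^* \times A^*$ of \emph{prefix rules} $(u,v)$, each satisfying
$Hu=Hv$, with the following two properties. Here an
\emph{$(R,S)$-rewriting} is either an $R$-rewriting or a replacement
$uy \ra vy$ with $(u,v) \in S$ and $y \in A^*$.
\begin{description}
\item[(C1)] Every sequence of $(R,S)$-rewritings is finite.
\item[(C2)] No two distinct $(R,S)$-irreducible words represent the same
right coset of $H$.
\end{description}
\end{defn}

Thus the $(R,S)$-irreducible words form a set of representatives for the
right cosets of $H$. By (C1) no prefix rule has empty left side, and so $H$
itself is represented by $\emptyword$.

The first assertion of the next theorem is the one-vertex case
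of~\cite[Theorem~2.9]{GL}, and a similar termination argument is used
in~\cite[Section~3]{HS}. We include the proof because the second assertion
depends on the form of the rules.

\begin{thm}\label{thm:hnn}
Let $G$ be a multiple HNN extension of a group $V$. If $V$ has a finite
convergent rewriting system that is compatible with every associated
subgroup, then $G$ has a finite convergent rewriting system. If the system
for $V$ is 2-local, then the system for $G$ can be chosen to be 2-local.
\end{thm}

\begin{proof}
We use the notation of Section~\ref{sub:hnn}. Let $(A,R)$ be the system for
$V$, and let $S_e$ be the set of prefix rules for $H_e$. If
$(u,v) \in S_e$, then $uv^{-1}$ is an element of $H_e$; choose a word
$z_{e,u,v} \in A^*$ that represents $\theta_e(uv^{-1})$. Let $R_1$ be the
finite set of rules over $A \sqcup E$ consisting of $R$ together with
$$
e\overline e \ra \emptyword \quad (e \in E)
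\qquad \text{and} \qquad
eu \ra z_{e,u,v}\,e\,v \quad (e \in E,~(u,v) \in S_e).
$$
The two sides of each rule are equal in $G$.

\medskip

\noindent{\bf Termination:}
Write a word over $A \sqcup E$ as $w_0e_1w_1 \cdots e_kw_k$, with
$w_i \in A^*$ and $e_i \in E$. The rules $e\overline e \ra \emptyword$
decrease $k$, and the other rules preserve the sequence $e_1,\dots,e_k$. So
in an infinite sequence of rewritings, eventually $e_1,\dots,e_k$ is fixed
and only the other rules are used. From then on, each step either applies
an $R$-rewriting to $w_0$ and changes nothing else, or applies an
$(R,S_{e_i})$-rewriting to some $w_i$ with $i \ge 1$ and changes no other
$w_j$ except possibly $w_{i-1}$. This contradicts (C1) and
Lemma~\ref{lem:term}(1).

\medskip

\noindent{\bf Normal forms:}
The word $w_0e_1w_1 \cdots e_kw_k$ is $R_1$-irreducible exactly when $w_0$
is $R$-irreducible, each $w_i$ with $i \ge 1$ is $(R,S_{e_i})$-irreducible,
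and $w_i \neq \emptyword$ whenever $e_{i+1}=\overline{e_i}$. By (C2) and
Theorem~\ref{thm:nf}, distinct words of this form represent distinct
elements of $G$. Hence $R_1$ is convergent.

\medskip

\noindent{\bf A 2-local system:}
Now suppose that $R$ is 2-local. Then every left side in $R_1$ has length
at least two, and those of length greater than two lie in $EA^+$. We
shorten these by letting each letter of $E$ absorb a bounded number of the
letters that follow it.

Choose $m \ge 1$ so that every left side in $R_1$ has length at most $m+1$.
Let $B$ be the set of $R_1$-irreducible words in $EA^*$ of length at most
$m$, and note that $E \subseteq B$. Introduce a letter $[b]$ for each
$b \in B$, representing the same element of $G$ as $b$, and let
$C:=A \sqcup \{[b] \mid b \in B\}$. Define monoid homomorphisms
$$
\unbr\colon C^* \ra (A \sqcup E)^*
\qquad \text{and} \qquad
\br\colon (A \sqcup E)^* \ra C^*
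$$
that fix the letters of $A$ and satisfy $\unbr([b]):=b$ and $\br(e):=[e]$.
Then $\unbr \circ \br$ is the identity. Writing $\mathsf{nf}$ for normal
forms with respect to $R_1$, let $R_2$ consist of the rules
\begin{description}
\item[(L1)] $xy \ra \br(\nf{\unbr(xy)})$, for all $x,y \in C$ such that
$\unbr(xy)$ is $R_1$-reducible, and
\item[(L2)] $[b]a \ra [ba]$, for all $b \in B$ and $a \in A$ such that
$ba \in B$.
\end{description}
Then $(C,R_2)$ is a 2-local finite rewriting system for $G$. Applying a
rule (L1) to a word $w$ changes $\unbr(w)$ by a nonempty sequence of
$R_1$-rewritings. Applying a rule (L2) fixes $\unbr(w)$ and shortens $w$.
Hence $R_2$ is terminating.

Let $w \in C^*$ be $R_2$-irreducible. If $[b]a$ is a subword of $w$ with
$a \in A$, then $ba$ is $R_1$-irreducible because (L1) does not apply, and
$ba \notin B$ because (L2) does not apply. Therefore:
\begin{equation}\label{eq:full}
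\text{if $[b]a$ is a subword of $w$ and $a \in A$, then $\ell(b)=m$.}
\tag{$*$}
\end{equation}

We claim that $\unbr(w)$ is $R_1$-irreducible. Suppose that it contains an
occurrence $s$ of a left side of $R_1$. This occurrence is not contained in
the image of one letter of $w$, since these images are irreducible, nor in
the image of two adjacent letters, since (L1) does not apply. Hence
$\ell(s)>2$, and so $s \in EA^+$. Letters of $E$ occur in $\unbr(w)$ only
as first letters of images of bracketed letters, so $s$ starts where the
image $b$ of some letter $[b]$ of $w$ starts. Since $s$ extends beyond $b$
and the next letter of $s$ is in $A$, the letter $[b]$ is followed in $w$
by a letter $a \in A$. By~\eqref{eq:full} we have
$\ell(ba)=m+1 \ge \ell(s)$. Thus $s$ is contained in the image of $[b]a$, a
contradiction.

Finally, \eqref{eq:full} shows that $w$ is recovered from $\unbr(w)$ by
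bracketing, at each letter of $E$, the longest subword in $EA^*$ of length
at most $m$ that starts there. By the claim, $\unbr(w)$ is determined by
the element of $G$ that $w$ represents, and hence so is $w$. Therefore
$R_2$ is convergent.
\end{proof}

\section{Extensions and finite index supergroups}\label{sec:extn}

In this section we record three closure properties of the class $\LL$.
Without 2-locality they are due to Groves and Smith (see~\cite{GS}
and~\cite[Sections~2--3]{HS}), and the constructions below are the usual
ones.

\begin{prop}\label{prop:closure}
The class $\LL$ contains all finitely generated free groups and all finite
groups. Moreover:
\begin{enumerate}
\item If $G_1,G_2 \in \LL$, then $G_1 * G_2 \in \LL$.
\item If $1 \ra K \ra G \ra Q \ra 1$ is exact and $K,Q \in \LL$, then
$G \in \LL$.
\item If $K$ has finite index in $G$ and $K \in \LL$, then $G \in \LL$.
\end{enumerate}
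\end{prop}

\begin{proof}
Free reduction is a 2-local convergent system for a finitely generated free
group, including the trivial group. The statement for finite groups then
follows from (3).

\medskip

\noindent{\bf Free products:}
Take the union of the two systems, over disjoint alphabets. Factor a word
into maximal nonempty subwords over a single alphabet. No rewriting
increases the number of factors, and while this number is constant each
factor can be rewritten only finitely often. So the system terminates. Each
factor of an irreducible word is the normal form of a nontrivial element of
$G_1$ or $G_2$, and so uniqueness follows from the normal form theorem for
free products.

\medskip

\noindent{\bf Extensions:}
Let $(A,R)$ and $(C,R')$ be the systems for $K$ and $Q$, and let each
letter of $C$ represent a chosen lift to $G$. Over $A \sqcup C$ take the
rules of $R$ together with
$$
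ca \ra z_{c,a}\,c \quad (c \in C,~a \in A)
\qquad \text{and} \qquad
u \ra z_{u,v}\,v \quad (u \ra v \text{ in } R'),
$$
where the words $z_{c,a},z_{u,v} \in A^*$ are chosen so that the rules hold
in $G$. Write a word as $w_0c_1w_1 \cdots c_kw_k$ with $w_i \in A^*$ and
$c_i \in C$. A rule of the last kind applies an $R'$-rewriting to
$c_1 \cdots c_k$, and the other rules fix this word. So in any sequence of
rewritings the last kind occurs finitely often. Each of the other rules
either applies an $R$-rewriting to some $w_i$ or deletes its first letter,
and fixes $w_j$ for $j>i$. Termination follows from the two parts of
Lemma~\ref{lem:term}.

An irreducible word has the form $xy$, where $x \in A^*$ is $R$-irreducible
and $y \in C^*$ is $R'$-irreducible. The image in $Q$ of the element that
it represents determines $y$, and then $x$ is determined as well.

\medskip

\noindent{\bf Finite index supergroups:}
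Let $(A,R)$ be the system for $K$, and let $C$ be a set of representatives
for the right cosets of $K$ other than $K$ itself. Over $A \sqcup C$ take
the rules of $R$ together with one rule
$$
cx \ra z_{c,x}\,r_{c,x} \qquad (c \in C,~x \in A \sqcup C)
$$
for each pair $c,x$, where $z_{c,x} \in A^*$ and
$r_{c,x} \in C \cup \{\emptyword\}$ are chosen so that the rule holds in
$G$. No rule increases the number of letters from $C$. With words factored
as above, a rule that preserves this number either applies an $R$-rewriting
to some $w_i$ or deletes its first letter, and fixes $w_j$ for $j>i$. Again
Lemma~\ref{lem:term} gives termination. The irreducible words are the words
$xr$ with $x \in A^*$ irreducible and $r \in C \cup \{\emptyword\}$, and
these represent distinct elements of $G$.

In all three constructions every left side has length two.
\end{proof}

\begin{rmk}\label{rmk:syntactic}
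The three termination arguments use only the form of the rules and
termination of the given systems. They remain valid for arbitrary choices
of the words $z_{c,a},z_{u,v},z_{c,x} \in A^*$ and
$r_{c,x} \in C \cup \{\emptyword\}$.
\end{rmk}

\section{Free-by-cyclic groups and compatibility}\label{sec:fbc}

In this section we construct rewriting systems that satisfy the hypothesis
of Theorem~\ref{thm:hnn}. Let $F$ be a free group of finite rank, and let
$X$ consist of a basis of $F$ and its inverses. Fix a total ordering of
$X$, and give $X^*$ the shortlex ordering (first by length, and then
lexicographically). This is a well-ordering, and it is preserved by
concatenation on either side.

Gray and Linton~\cite[Section~2]{GL} show that free reduction is compatible
with every finitely generated subgroup of $F$. We need the following
explicit form of this fact, which comes from Schreier's method.

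\begin{lem}\label{lem:free}
Let $K \le F$ be finitely generated, and let $\Tr_K \subset X^*$ be the set
of shortlex least representatives of the right cosets of $K$. There is a
set $S_K$ of $2\,\mathrm{rank}(K)$ pairs $(u,v)$ of words, each satisfying
$Ku=Kv$ and $u>v$, such that a word lies in $\Tr_K$ if and only if it is
freely reduced and has no prefix $u$ with $(u,v) \in S_K$. In particular,
free reduction is compatible with $K$.
\end{lem}

\begin{proof}
The words in $\Tr_K$ are freely reduced, and $\Tr_K$ is prefix-closed. Let
$S_K$ be the set of pairs $(yx,v)$ such that $y \in \Tr_K$, $x \in X$, the
word $yx$ is freely reduced and not in $\Tr_K$, and $v \in \Tr_K$
represents $Kyx$. Then $yx>v$. No word in $\Tr_K$ has such a word $yx$ as a
prefix. Conversely, if a freely reduced word is not in $\Tr_K$, then its
shortest prefix outside of $\Tr_K$ has this form.

The paths from the vertex $K$ labeled by words in $\Tr_K$ form a spanning
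tree of the Schreier graph of $K$. The edge from $Ky$ labeled $x$ lies in
this tree exactly when $yx \in \Tr_K$ or $y$ ends with $x^{-1}$. Thus $S_K$
is in bijection with the set of directed edges outside of the tree. The
Schreier graph has fundamental group $K$, so there are
$2\,\mathrm{rank}(K)$ such edges.

Free reductions and the prefix rules of $S_K$ decrease words in the
shortlex ordering, which gives (C1). The irreducible words are those of
$\Tr_K$, which gives (C2).
\end{proof}

Apart from 2-locality, the following consequence is contained
in~\cite[Theorem~1.5]{GL}.

\begin{cor}\label{cor:freekernel}
Let $G$ be a finitely presented group that has a homomorphism to $\Z$ with
free kernel, of any rank. Then $G \in \LL$. In particular, the fundamental
group of every closed orientable surface is in $\LL$.
\end{cor}

\begin{proof}
If the homomorphism is trivial, then $G$ is free of finite rank. Otherwise
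Theorem~\ref{thm:bs} shows that $G$ is an HNN extension of a finitely
generated free group with finitely generated associated subgroups, and
Lemma~\ref{lem:free} and Theorem~\ref{thm:hnn} apply. A closed orientable
surface other than the sphere has a connected infinite cyclic cover, and
the fundamental group of this noncompact surface is free.
\end{proof}

We next extend Lemma~\ref{lem:free} to semidirect products. The case of a
direct product $F \times \Z$ and a subgroup $K \times d\Z$ is covered
by~\cite[Proposition~2.7]{GL}. For the application it is essential that one
system is compatible with all of the subgroups at once.

\begin{thm}\label{thm:fbc}
Let $V=F \rtimes \Z$, where $F$ is a finitely generated free group. Then
$V$ has a 2-local finite convergent rewriting system that is compatible
with every subgroup $H$ such that $H \not\le F$ and $H \cap F$ is finitely
generated.
\end{thm}

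\begin{proof}
Let $\chi\colon V \ra \Z$ be the projection, and choose $t \in V$ with
$\chi(t)=1$. Let $A:=X \sqcup \{t,t^{-1}\}$, and let $R$ consist of the
rules
$$
aa^{-1} \ra \emptyword \quad (a \in A)
\qquad \text{and} \qquad
xt^{\sigma} \ra t^{\sigma}z_{x,\sigma} \quad (x \in X,~\sigma=\pm 1),
$$
where $z_{x,\sigma} \in X^*$ represents $t^{-\sigma}xt^{\sigma}$. This
system is 2-local. Its irreducible words are the words $t^nw$ with
$n \in \Z$ and $w \in X^*$ freely reduced, and these represent distinct
elements of $V$. Termination of $R$ is part of property (C1), which is
proved below (and applies, for instance, to $H=V$).

Let $H$ be as in the statement. Then $\chi(H)=d\Z$ for some $d \ge 1$.
Choose $p \in H$ with $\chi(p)=d$, and choose words $y_+,y_- \in X^*$ that
represent the elements $p^{-1}t^d$ and $t^{1-d}pt^{-1}$ of $F$,
respectively. For $0 \le r<d$ let
$$
K_r:=t^{-r}(H \cap F)t^r,
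$$
a finitely generated subgroup of $F$. Let $S$ be the finite set of prefix
rules
\begin{description}
\item[(P1)] $(t^d,~y_+)$,
\item[(P2)] $(t^{-1},~t^{d-1}y_-)$, and
\item[(P3)] $(t^ru,~t^rv)$, for all $0 \le r<d$ and $(u,v) \in S_{K_r}$,
\end{description}
where $S_{K_r}$ is given by Lemma~\ref{lem:free}. Each rule preserves the
right coset of $H$. Indeed, $y_+=_V p^{-1}t^d$ and $t^{d-1}y_-=_V pt^{-1}$,
and in (P3) we have $t^ruv^{-1}t^{-r} \in H \cap F$.

\medskip

\noindent{\bf Property (C1):}
Define the \emph{weight} of a word over $A$ to be the number of occurrences
of the letter $t$ plus $d$ times the number of occurrences of the letter
$t^{-1}$. Canceling $tt^{-1}$ or $t^{-1}t$ lowers the weight by $d+1$, rule
(P1) lowers it by $d$, and rule (P2) lowers it by $1$. All other rules
preserve the sequence of letters $t^{\pm 1}$ in the word. So in an infinite
sequence of $(R,S)$-rewritings, eventually only these other rules are used,
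and the words have the form
$$
w_0t^{\sigma_1}w_1 \cdots t^{\sigma_k}w_k \qquad (w_i \in X^*)
$$
with $k$ and $\sigma_1,\dots,\sigma_k \in \{\pm 1\}$ fixed.

A free reduction over $X$ shortens one $w_i$ and fixes the others. A rule
$xt^\sigma \ra t^\sigma z_{x,\sigma}$ deletes the last letter of some
$w_i$, and otherwise changes only $w_{i+1}$. A rule (P3) replaces a prefix
$u$ of $w_r$ by a word $v<u$ and fixes the other $w_j$. In each case some
$w_i$ decreases in the shortlex ordering, and $w_j$ is fixed for all $j<i$.
This contradicts Lemma~\ref{lem:term}(1).

\medskip

\noindent{\bf Property (C2):}
An $(R,S)$-irreducible word has the form $t^rw$ with $w \in X^*$ freely
reduced. Since (P1) and (P2) do not apply, we have $0 \le r<d$. Since (P3)
does not apply, Lemma~\ref{lem:free} shows that $w \in \Tr_{K_r}$. Suppose
that two such words satisfy $Ht^rw=Ht^{r'}w'$. Applying $\chi$ gives
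$r \equiv r' \pmod d$, and so $r=r'$. Then $t^rw'w^{-1}t^{-r}$ lies in
$H \cap F$; that is, $K_rw=K_rw'$. Both words are in $\Tr_{K_r}$, and
therefore $w=w'$.
\end{proof}

A subgroup of $F \rtimes \Z$ isomorphic to $\Z^2$ is not contained in $F$,
and it meets $F$ in an infinite cyclic group. So Theorems~\ref{thm:hnn}
and~\ref{thm:fbc} give the following, in which the isomorphisms between the
associated subgroups are arbitrary.

\begin{cor}\label{cor:z2}
Let $F$ be a finitely generated free group, and let $G$ be a multiple HNN
extension of a group $F \rtimes \Z$ in which every associated subgroup is
isomorphic to $\Z^2$. Then $G \in \LL$.
\end{cor}

\section{3-Manifolds}\label{sec:3mfld}

In this section we prove Theorem~\ref{thm:main}. We first show that
Corollary~\ref{cor:z2} applies to graph manifolds of product type.

A fibration of a graph manifold that is transverse to the Seifert fibers
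must satisfy one linear condition for each piece, because the boundary
curves of the base surface sum to zero in homology. Cutting a piece along a
nonseparating vertical torus creates boundary components that are not glued
to anything, and these absorb the condition. The construction of
fibrations piece by piece from such linear data goes back to work on
virtual fibering of graph manifolds~\cite{LueckeWu,WangYu}.
Sun~\cite[Section~3]{Sun} carries out a related construction in the
infinite cover whose JSJ graph is a tree.

\begin{prop}\label{prop:cut}
Let $M$ be a graph manifold of product type. Then $M$ contains a nonempty
finite family of disjoint $\pi_1$-injective tori such that the manifold
obtained by cutting $M$ along them is connected and fibers over the circle.
\end{prop}

\begin{proof}
Let $\Sigma_1 \times S^1,\dots,\Sigma_n \times S^1$ be the pieces of $M$,
as in Definition~\ref{def:product}, and orient each $S^1$ factor. For each
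$i$ choose a nonseparating simple closed curve $\gamma_i$ in the interior
of $\Sigma_i$, and let $\Sigma_i'$ be the connected surface obtained by
cutting $\Sigma_i$ along $\gamma_i$. Its boundary consists of the
components $c_{i,1},\dots,c_{i,k_i}$ of $\partial\Sigma_i$ and two copies
of $\gamma_i$.

Let $N$ be the result of cutting $M$ along the $\pi_1$-injective tori
$\gamma_i \times S^1$. Then $N$ is the union of the connected pieces
$N_i:=\Sigma_i' \times S^1$, glued along the tori $c_{i,j} \times S^1$
exactly as in $M$. Hence $N$ is connected. Each $N_i$ is irreducible and
has $\pi_1$-injective boundary. So $N$ is irreducible, and $V:=\pi_1(N)$ is
the fundamental group of a finite graph of groups. The vertex groups are
$V_i:=\pi_1(\Sigma_i') \times \langle f_i \rangle$, where $f_i$ is the
class of the $S^1$ factor, and the edge groups are the fundamental groups
of the glued tori.

\medskip

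\noindent{\bf A homomorphism that is nonzero on every fiber:}
For each glued torus $T$, the oriented $S^1$ factors from its two sides
form a basis of $H_1(T;\Q)$. (The two sides may belong to the same piece.)
Let $\chi_T\colon H_1(T;\Q) \ra \Q$ be the linear map that takes the value
$1$ on both of them.

The only linear relation among the oriented boundary curves of $\Sigma_i'$
in $H_1(\Sigma_i';\Q)$, up to scaling, is that their sum is zero. This
relation involves the two copies of $\gamma_i$. Therefore the classes
$c_{i,1},\dots,c_{i,k_i},f_i$ are linearly independent in $H_1(N_i;\Q)$. So
there is a linear map $\chi_i\colon H_1(N_i;\Q) \ra \Q$ satisfying
$$
\chi_i(f_i)=1
\qquad \text{and} \qquad
\chi_i(c_{i,j})=\chi_{T_{i,j}}(c_{i,j}) \quad (1 \le j \le k_i),
$$
where $T_{i,j}$ is the glued torus that is the image of
$c_{i,j} \times S^1$. The restriction of $\chi_i$ to
$H_1(c_{i,j} \times S^1;\Q)$ agrees with $\chi_{T_{i,j}}$ on a basis, and
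so the two maps are equal.

Thus the induced homomorphisms $V_i \ra \Q$ agree on the two images of each
edge group. They extend to a homomorphism $\chi\colon V \ra \Q$ that sends
the stable letters to $0$. The image $\chi(V)$ is a nonzero finitely
generated subgroup of $\Q$, and so it is infinite cyclic.

\medskip

\noindent{\bf The kernel is finitely generated:}
Let $F:=\ker\chi$, and consider the action of $F$ on the Bass-Serre tree of
$V$. If $P$ is the stabilizer in $V$ of a vertex or an edge, then the
$V$-orbit of that vertex or edge splits into $[\chi(V):\chi(P)]$ orbits of
$F$. This index is finite, because $P$ contains a conjugate of some $f_i$.
Hence $F$ is the fundamental group of a finite graph of groups, whose
vertex groups are conjugate in $V$ to the groups $F \cap V_i$.

The subgroup $(F \cap V_i) \times \langle f_i \rangle$ is equal to
$V_i \cap \chi^{-1}(\Z)$, and so it has finite index in $V_i$. It is
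therefore finitely generated, and so is its quotient $F \cap V_i$. It
follows that $F$ is finitely generated. By Theorem~\ref{thm:stallings}, the
manifold $N$ fibers over the circle.
\end{proof}

\begin{cor}\label{cor:graph}
If $M$ is a graph manifold of product type, then $\pi_1(M) \in \LL$.
\end{cor}

\begin{proof}
Let $N$ be the cut manifold of Proposition~\ref{prop:cut}. Since $N$ has
nonempty boundary, so does its fiber, and hence $\pi_1(N)=F \rtimes \Z$
with $F$ free of finite rank. The manifold $M$ is obtained from the
connected manifold $N$ by identifying $\pi_1$-injective boundary tori in
pairs. So $\pi_1(M)$ is a multiple HNN extension of $\pi_1(N)$ with
associated subgroups isomorphic to $\Z^2$, and Corollary~\ref{cor:z2}
applies.
\end{proof}

Note that the maps that reglue $N$ to form $M$ need not match up the
boundary curves of the fibers of $N$. Corollary~\ref{cor:z2} places no
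condition on these maps, which is why the argument applies when no finite
cover of $M$ fibers.

We can now prove the main theorem. Apart from 2-locality, Cases~1--3 below
are known from~\cite{HS} and~\cite{GL}, and the reduction of the general
problem to closed graph manifolds is~\cite[Proposition~4.5]{GL}.

\begin{thm}\label{thm:main}
Let $M$ be a connected 3-manifold with finitely generated fundamental
group. Then $\pi_1(M)$ has a finite convergent rewriting system. Moreover,
the system can be chosen to be 2-local.
\end{thm}

\begin{proof}
We must show that $\pi_1(M) \in \LL$. By
Proposition~\ref{prop:closure}(3) it suffices at any stage to prove this
for a finite cover, and in particular we may assume that $M$ is orientable.
By Theorem~\ref{thm:reduce} and Proposition~\ref{prop:closure}(1), we may
assume further that $M$ is compact and irreducible, and that every
component of $\partial M$ is $\pi_1$-injective and has positive genus.

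\medskip

\noindent{\em Case 1. Suppose that $\partial M \neq \emptyset$.}
Choose a nonseparating simple closed curve in a component of $\partial M$,
and let $Y$ be the (possibly disconnected) complement in $\partial M$ of an
open annular neighborhood of this curve. Each component of $Y$ is
$\pi_1$-injective in $\partial M$, and hence in $M$. Let $D$ be the double
of $M$ along $Y$. Then $D$ is compact, orientable and irreducible, and its
boundary is the double of the annulus, which is a torus. Since $M$ is a
retract of $D$, the group $\pi_1(M)$ embeds in $\pi_1(D)$.

By Theorem~\ref{thm:covers}(1), a finite cover $D'$ of $D$ fibers over the
circle. The fiber has nonempty boundary, so $\pi_1(D')$ has a homomorphism
to $\Z$ with free kernel. The same is then true of
$G':=\pi_1(M) \cap \pi_1(D')$. The group $G'$ has finite index in
$\pi_1(M)$, and hence is finitely presented. Corollary~\ref{cor:freekernel}
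shows that $G' \in \LL$.

\medskip

\noindent{\em Case 2. Suppose that $M$ is closed and is not a graph
manifold.}
By Theorem~\ref{thm:covers}(1), the fundamental group of a finite cover of
$M$ has a normal closed orientable surface subgroup with quotient $\Z$.
This group is in $\LL$ by Corollary~\ref{cor:freekernel} and
Proposition~\ref{prop:closure}(2).

\medskip

\noindent{\em Case 3. Suppose that $M$ is a closed geometric graph
manifold.}
By Theorem~\ref{thm:covers}(2), the fundamental group of a finite cover of
$M$ is an extension in which each of the kernel and the quotient is a
cyclic group or a closed orientable surface group. Again
Corollary~\ref{cor:freekernel} and Proposition~\ref{prop:closure} apply.

\medskip

\noindent{\em Case 4. Suppose that $M$ is a closed nongeometric graph
manifold.}
By Theorem~\ref{thm:covers}(3), a finite cover of $M$ has product type, and
its fundamental group is in $\LL$ by Corollary~\ref{cor:graph}.
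\end{proof}

Propositions~\ref{prop:closure}(3) and~\ref{prop:autostack} now give the
following.

\begin{cor}\label{cor:virtual}
Let $G$ be a finitely generated group with a finite index subgroup that is
the fundamental group of a 3-manifold. Then $G$ has a 2-local finite
convergent rewriting system. Moreover, $G$ is autostackable, with a
stacking function for which $\phi(y,a)$ depends only on $a$ and the last
letter of $y$.
\end{cor}

This applies to all finitely generated Kleinian groups, by Selberg's lemma.
It also applies to the fundamental groups of good compact 3-orbifolds,
since these orbifolds are finitely covered by manifolds~\cite{BLP}.

Finally, we show that the rewriting system can be found algorithmically.
Termination of finite rewriting systems is undecidable in general, so this
does not follow from existence alone.

\begin{cor}\label{cor:algorithm}
There is an algorithm which, given a finite presentation of a group $G$ as
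in Corollary~\ref{cor:virtual}, outputs a 2-local finite convergent
rewriting system for $G$, together with words over its alphabet that
represent the given generators and their inverses.
\end{cor}

\begin{proof}
We describe a recursively enumerable family $\mathcal F$ of finite,
terminating, 2-local sets of rules. Begin with the free reduction systems,
and the 2-local systems that Theorem~\ref{thm:hnn} produces from the
following two kinds of data.
\begin{enumerate}
\item A free group $F$ of finite rank, and two finite lists of elements of
$F$ of the same length, each of which is a basis of the subgroup that it
generates. These describe an HNN extension of $F$.
\item An automorphism of such a group $F$ and its inverse, which describe
$V=F \rtimes \Z$ with its projection $\chi$ to $\Z$; a finite set $E$ with
a fixed point free involution; for each $e \in E$, commuting elements
$c_e,p_e \in V$ with $1 \neq c_e \in F$ and $\chi(p_e)>0$; and matrices in
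$GL_2(\Z)$ describing isomorphisms
$\theta_e\colon \langle c_e,p_e \rangle \ra
\langle c_{\overline e},p_{\overline e} \rangle$ with
$\theta_{\overline e}=\theta_e^{-1}$.
\end{enumerate}
In (2), the pair $c_e,p_e$ is a basis of a $\Z^2$ subgroup that meets $F$
in $\langle c_e \rangle$, and every $\Z^2$ subgroup of $V$ has a basis of
this kind.

The conditions on the data are decidable, using Nielsen reduction in $F$
and normal forms in $V$. The sets $S_K$ of Lemma~\ref{lem:free} are
computable, since membership in $K$, and hence membership in $S_K$, is
decidable and the size of $S_K$ is known. The words $z_{e,u,v}$ in the
proof of Theorem~\ref{thm:hnn} are found by searching for an expression of
$uv^{-1}$ in the given basis of $H_e$. So these systems can be enumerated.
Let $\mathcal F$ be the closure of this collection under the three
constructions in the proof of Proposition~\ref{prop:closure}, allowing all
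of the choices listed in Remark~\ref{rmk:syntactic}. Then $\mathcal F$ is
recursively enumerable, and by that remark all of its members are
terminating.

The proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:virtual} use
only these constructions, so some member of $\mathcal F$ is a convergent
system for $G$. Confluence of a finite terminating system is decidable by
checking critical pairs~\cite{BookOtto}, and the isomorphisms between two
finitely presented monoids can be enumerated. Search in parallel through
the confluent members of $\mathcal F$ for an isomorphism from $G$ to the
monoid that the member presents. This search halts, and it yields the
required system and words.
\end{proof}

\end{document}
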